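\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\renewcommand{\epsilon}{\varepsilon}

\title{Universal set families for submodular maximization \\ via radix sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chekuri, Ueltzen and Vondr\'ak proved that a fixed family of $n^{o(1)}$ subsets of $[n]$ approximates the maximum of every nonnegative submodular function within a factor of $\frac{\log_2 \log_2 n}{10 \log_2 n}$, and that $2\lceil \log_2 n \rceil$ subsets suffice for a factor of $\frac{1}{2 \lceil \log_2 n \rceil}$.

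We give one short proof of both results, with the same constants. We list the ground set with an optimal set first, run radix sort on this list, and track the marginal values of the elements. A telescoping sum bounds the effect of each pass, and the sorted list does not depend on the initial one. The proof works directly with the given function and uses submodularity once.
\end{abstract}

\section{Introduction}

Many problems in discrete optimization, such as Max Cut and Max Directed Cut, ask for a subset of a finite ground set $V$ that maximizes a nonnegative function with diminishing returns.

\begin{definition}
A function $f:2^V \to \R$ is submodular if
$f(P \cup \{v\}) - f(P) \geq f(Q \cup \{v\}) - f(Q)$
whenever $P \subseteq Q \subseteq V$ and $v \in V \setminus Q$.
\end{definition}

With adaptive queries to a nonnegative submodular function, one can efficiently find a set achieving half of the maximum \cite{BFNS}. With no queries at all, a uniformly random set achieves a quarter of the maximum in expectation \cite{FMV}. An algorithm that is both deterministic and non-adaptive has to fix a \emph{universal family} of queries before seeing the function, which leads to the following question.

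\medskip
{\em What fraction of the maximum can a small fixed family of sets guarantee, simultaneously for all nonnegative submodular functions?}

\subsection{Our results}

We give a new proof of the following two theorems of Chekuri, Ueltzen and Vondr\'ak \cite[Theorems 1.2 and 1.3]{CUV}.

\begin{theorem}
\label{thm:log}
For each $n \geq 2$, some family $\cF_n$ of at most $2 \lceil \log_2 n \rceil$ subsets of $[n]$ satisfies
$$ \max_{S \in \cF_n} f(S) \geq \frac{1}{2 \lceil \log_2 n \rceil} \max_{A \subseteq [n]} f(A) $$
for all submodular $f:2^{[n]} \to \R_{\geq 0}$.
\end{theorem}

\begin{theorem}
\label{thm:loglog}
There are families $\cF_n \subseteq 2^{[n]}$, $n \geq 2$, with $|\cF_n| = n^{o(1)}$ and
$$ \max_{S \in \cF_n} f(S) \geq \frac{\log_2 \log_2 n}{10 \log_2 n} \max_{A \subseteq [n]} f(A) $$
for all submodular $f:2^{[n]} \to \R_{\geq 0}$.
\end{theorem}

We use the construction of \cite{CUV}. The elements are labeled by distinct strings in $[r]^d$, and the family consists of sets defined by a condition on a single coordinate. Both theorems are obtained by choosing $r$ and $d$ in the following inequality.

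\begin{theorem}
\label{thm:main}
Let $r,d \geq 1$ and $V \subseteq [r]^d$. For $i \in [d]$, let $R_i = \{x \in V : x_i \in T_i\}$, where $T_i$ is a uniformly random subset of $[r]$. Then every submodular $f:2^V \to \R$ and every $A \subseteq V$ satisfy
$$ f(A) + f(V \setminus A) - f(\emptyset) - f(V) \;\leq\; 2 \sum_{i=1}^d \Big( 2\,\E[f(R_i)] - f(\emptyset) - f(V) \Big). $$
\end{theorem}

The inequality is \cite[Lemma 2.8]{CUV} applied to the symmetrization of $f$; our contribution is its proof. The argument in \cite{CUV} first reduces to symmetric functions. It then defines a new symmetric function on each side of a cut, proves a two-sided inequality relating these to the original function, and runs a strong induction on the ground set together with a collection of $\sigma$-algebras. A separate induction gives Theorem~\ref{thm:log}.

Here the function and the ground set stay fixed, and only an ordering of $V$ changes. If $A$ comes first, the marginal values of its elements add up to $f(A) - f(\emptyset)$. Sorting by coordinate $i$ lowers this sum, in expectation, by at most the $i$th term of the sum in Theorem~\ref{thm:main}. After $d$ passes we reach the same ordering that we would have reached with $V \setminus A$ first, and adding the two estimates proves the theorem.

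\subsection{Other related work}

Adamczyk, Ueltzen and Vondr\'ak \cite{AUV} recently obtained universal families of polynomial size with the optimal factor $\frac14 - \epsilon$, using a Gaussian comparison inequality and a discretization of hyperplane rounding. Because of its size bound, their theorem does not by itself give Theorem~\ref{thm:log} or \ref{thm:loglog}. The two approaches can be combined; see Section~\ref{sec:conclusions}. Randomized non-adaptive algorithms that may output a set they have not queried are studied in \cite{GGPS}.

Our proof draws on several known ideas. The marginal values along an ordering form Edmonds' greedy vector \cite{Edmonds}. The monotone response of this vector to moving a set, which underlies Lemma~\ref{lem:move}, is used in submodular minimization by Chakrabarty, Lee, Sidford and Wong \cite[Section 3.2]{CLSW}; see also the move-to-front operation of Graur, Jiang and Sidford \cite{GJS}. Our sorting pass handles one layer at a time, as does the induction in \cite{CUV}, and it works inward from both ends like the double greedy algorithm \cite{BFNS}. Radix sort is classical \cite[Section 5.2.5]{Knuth}. The proofs in Section~\ref{sec:proof} are self-contained.

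\section{Universal sets from sorting}
\label{sec:proof}

In Sections~\ref{sec:move}--\ref{sec:all}, we fix $V \subseteq [r]^d$ and a submodular function $f:2^V \to \R$.

\subsection{Marginal values along an ordering}
\label{sec:move}

\begin{definition}
For a linear ordering $\pi$ of $V$ and $v \in V$, let $w_\pi(v) = f(P \cup \{v\}) - f(P)$, where $P$ is the set of all elements preceding $v$ in $\pi$. We write $w_\pi(S) = \sum_{v \in S} w_\pi(v)$.
\end{definition}

If $S$ is a prefix of $\pi$, these sums telescope:
\begin{equation}
\label{eq:prefix}
w_\pi(S) = f(S) - f(\emptyset), \qquad w_\pi(V \setminus S) = f(V) - f(S).
\end{equation}
In particular, $w_\pi(V) = f(V) - f(\emptyset)$ for every $\pi$.

To \emph{move a set $L$ forward} means to change the ordering only by letting elements of $L$ overtake elements of $V \setminus L$. To \emph{move $L$ backward} means to move $V \setminus L$ forward. In both cases, the order within $L$ and within $V \setminus L$ is preserved.

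\begin{lemma}
\label{lem:move}
Let $\sigma$ be obtained from $\pi$ by moving $L$ forward ($\epsilon = 1$) or backward ($\epsilon = -1$). Then for every $A \subseteq V$,
$$ w_\pi(A) - w_\sigma(A) \leq \epsilon \big( w_\sigma(L) - w_\pi(L) \big). $$
\end{lemma}

\begin{proof}
Let $\delta = w_\pi - w_\sigma$, so that $\delta(V) = 0$. If $L$ moves backward, its elements only gain predecessors and the other elements only lose predecessors. By submodularity, $\delta \geq 0$ on $L$ and $\delta \leq 0$ elsewhere, so $\delta(A) \leq \delta(L)$. If $L$ moves forward, the same argument gives $\delta(A) \leq \delta(V \setminus L) = -\delta(L)$.
\end{proof}

\subsection{Sorting by one coordinate}

Fix $i \in [d]$ and consider the (possibly empty) layers $L_t = \{x \in V : x_i = t\}$, $t \in [r]$. \emph{Pass $i$} takes an ordering $\pi_0$, draws independent uniform signs $\epsilon_1,\ldots,\epsilon_r \in \{-1,1\}$, and produces orderings $\pi_1,\ldots,\pi_r$ as follows. Before step $t$, the elements of $L_t \cup \dots \cup L_r$ form an interval of $\pi_{t-1}$. To obtain $\pi_t$, move $L_t$ forward to the start of this interval if $\epsilon_t = 1$, and backward to its end if $\epsilon_t = -1$. The remaining layers again form an interval.

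The output $\pi_r$ lists the positive layers by increasing index and then the negative layers by decreasing index, with each layer ordered internally as in $\pi_0$. For instance, the signs $(+,-,+,-,+)$ give $L_1, L_3, L_5, L_4, L_2$. Taking $T_i = \{t : \epsilon_t = 1\}$, we see that $R_i$ is a prefix of $\pi_r$.

\begin{lemma}
\label{lem:pass}
For every fixed ordering $\pi_0$ and every $A \subseteq V$, pass $i$ satisfies
$$ \E\big[ w_{\pi_0}(A) - w_{\pi_r}(A) \big] \leq 2\,\E[f(R_i)] - f(\emptyset) - f(V). $$
\end{lemma}

\begin{proof}
Adding up Lemma~\ref{lem:move} over the $r$ steps,
$$ w_{\pi_0}(A) - w_{\pi_r}(A) \leq \sum_{t=1}^r \epsilon_t \, w_{\pi_t}(L_t) - \sum_{t=1}^r \epsilon_t \, w_{\pi_{t-1}}(L_t). $$
The second sum has expectation zero, because $\epsilon_t$ is independent of $\pi_{t-1}$. After step $t$, the pass only rearranges an interval disjoint from $L_t$, so $w_{\pi_t}(L_t) = w_{\pi_r}(L_t)$. By \eqref{eq:prefix}, the first sum therefore equals
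\[ w_{\pi_r}(R_i) - w_{\pi_r}(V \setminus R_i) = 2 f(R_i) - f(\emptyset) - f(V). \qedhere \]
\end{proof}

\subsection{Sorting by all coordinates}
\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run passes $1,\ldots,d$ in succession, with independent signs, and let $\tau$ be the final ordering. Then $\tau$ depends only on the signs, and not on the initial ordering. Indeed, if $i$ is the last coordinate in which $x$ and $y$ differ, the signs of pass $i$ decide their relative order, and later passes preserve it because $x$ and $y$ share a layer.

Let $D = \sum_{i=1}^d \big( 2\,\E[f(R_i)] - f(\emptyset) - f(V) \big)$. Start from an ordering that has $A$ as a prefix, and apply Lemma~\ref{lem:pass} to each pass, conditioned on the earlier ones. By \eqref{eq:prefix}, this gives
$$ f(A) - f(\emptyset) \leq \E[w_\tau(A)] + D. $$
Starting instead with $V \setminus A$ as a prefix, we reach the same $\tau$ and obtain
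$$ f(V \setminus A) - f(\emptyset) \leq \E[w_\tau(V \setminus A)] + D. $$
Add the two inequalities and substitute $w_\tau(A) + w_\tau(V \setminus A) = f(V) - f(\emptyset)$.
\end{proof}

\subsection{A logarithmic universal family}

From now on, $f$ is nonnegative.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $d = \lceil \log_2 n \rceil$ and identify $[n]$ with a set $V \subseteq [2]^d$. Let $\cF_n$ consist of the sets $H_i = \{x \in V : x_i = 1\}$, $i \in [d]$, and their complements. We have $4\,\E[f(R_i)] = f(H_i) + f(V \setminus H_i) + f(\emptyset) + f(V)$, so for every $A \subseteq V$, Theorem~\ref{thm:main} gives
\[ f(A) \leq \sum_{i=1}^d \big( f(H_i) + f(V \setminus H_i) \big) - (d-1)\big(f(\emptyset) + f(V)\big) \leq 2d \max_{S \in \cF_n} f(S). \qedhere \]
\end{proof}

\subsection{A subpolynomial universal family}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
For any $r,d$ with $r^d \geq n$, identify $[n]$ with a set $V \subseteq [r]^d$, and let $\cF_n$ consist of the sets $\{x \in V : x_i \in T\}$ with $i \in [d]$ and $T \subseteq [r]$. Then $|\cF_n| \leq d\,2^r$. By Theorem~\ref{thm:main} and nonnegativity, every $A \subseteq V$ satisfies
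\begin{equation}
\label{eq:4d}
f(A) \leq 4 \sum_{i=1}^d \E[f(R_i)] \leq 4d \max_{S \in \cF_n} f(S).
\end{equation}
For $n = 2$, the claimed factor is $0$ and there is nothing to prove. For $n \geq 3$, set $\ell = \log_2 n$ and
$$ r = \big\lceil \ell^{2/3} \big\rceil, \qquad d = \left\lceil \frac{3\ell}{2\log_2 \ell} \right\rceil. $$
Then $r^d \geq \ell^{\,\ell/\log_2 \ell} = n$. Since $\ell/\log_2 \ell \geq 1$, we have $4d \leq 6\ell/\log_2 \ell + 4 \leq 10\ell/\log_2 \ell$, which is the required factor. Finally, $d\,2^r = 2^{O(\ell^{2/3})} = n^{o(1)}$.
\end{proof}

Since \eqref{eq:4d} holds whenever $r^d \geq n$, it also recovers the full trade-off between size and approximation in \cite{CUV}.

\section{Conclusions}
\label{sec:conclusions}

The term $2^r$ in the size of the family comes only from listing every outcome of $R_i$, and it can be reduced with the help of \cite{AUV}. Theorem 1.2 of that paper, with $\epsilon = \frac12$, implies that for every $r \geq 2$ there is a family $\cG$ of $r^{O(1)}$ subsets of $[r]$ on which each nonnegative submodular function attains at least half of its uniform average. Apply this to the functions $T \mapsto f(\{x \in V : x_i \in T\})$, with $r = \lceil n^{1/d} \rceil$. By the first inequality in \eqref{eq:4d}, the sets $\{x \in V : x_i \in T\}$ with $i \in [d]$ and $T \in \cG$ form a universal family of size $O(d \, n^{O(1/d)})$ with factor $\frac{1}{8d}$. Thus any factor tending to zero is achievable with $n^{o(1)}$ sets. (This consequence can equally be derived from \cite{CUV} and \cite{AUV}.) It would be interesting to know whether a sorting argument can also prove the constant-factor theorem of \cite{AUV}.

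\paragraph{AI use statement:}
The proof and the text of this paper were produced by an AI model.

\end{document}
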